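\documentclass[11pt]{amsart}
\usepackage[left=1in, right=1in, top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Equations and singularities of the bad locus for super Riemann surfaces with Ramond punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus $g$ super Riemann surface with $2r$ paired Ramond punctures has $2^r$ sign choices for its super period matrix. Donagi and Ott showed that the bad locus is the set of points where every choice fails. We prove that this is an equality of reduced schemes: the equations of the $2^{r-1}$ reduced blowup divisors generate the ideal of the bad locus. For $1\le r<g$ the bad locus is irreducible, normal and Cohen--Macaulay, with rational singularities. We find its multiplicity and its minimal number of equations at every point. We also determine, within a factor of two in general and asymptotically for large $r$, how few of the period matrices can be defined at a point outside the bad locus.
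\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Witten's super period matrix \cite{Witten} of a genus $g$ super Riemann surface with $2r$ Ramond punctures is obtained by inverting a block of A-periods. Once the punctures are paired, the invertibility of this block depends on one of $2^r$ sign choices $\sigma$. It fails on a locus $Y_\sigma$ in moduli space. Each $Y_\sigma$ contains the bad locus $B$, where there are too many odd closed holomorphic $1$-forms. The main theorem of Donagi and Ott \cite{DO} is that $B=\bigcap_\sigma Y_\sigma$ as sets. They also show, for $1\le r<g$, that all components of $B$ have codimension at most $r$ and that one has codimension $r$.

Later work has met $B$ through the superstring measure. In \cite{DO2} the measure is extended across $B$ for $r\ge2$, using the fact that $B$ then has codimension at least $2$. That paper studies the codimension further, and we do not claim its value as new. Corr\^ea, Donagi and Noja \cite[Theorems E and F]{CDN} give a Lagrangian presentation of the period complex and construct a Pfaffian ideal whose tenth power defines the zero scheme of the measure. Their Theorem F identifies the \emph{support} of this ideal with the locus where the spin cohomology jumps.

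The purpose of this note is to determine the ideal of $B$ itself, and to replace ``at least one period matrix is defined off $B$'' by a count. Half of the $Y_\sigma$ are divisors. Theorem \ref{Main} says that their reduced equations generate the radical ideal of $B$, at all points and however large the jump in cohomology is. It also shows that $B$ is normal and Cohen--Macaulay with rational singularities, and it gives the multiplicity and the minimal number of equations at each point. The same holds for the partial intersections obtained by fixing some of the signs. Theorem \ref{global} shows that $B$ is irreducible and locates its singularities. Theorem \ref{count} shows that off $B$ at least $\binom{r-1}{m}$ sign choices give a period matrix, where $m=\max(0,\lfloor (r-g)/2\rfloor)$, and that at certain points exactly $\binom rm$ do. As in \cite{DO}, all statements concern the bosonic reduction of supermoduli space.

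Our model is Kempf's theorem on the varieties of special divisors \cite{Kempf}. The description of spin cohomology by isotropic subspaces is due to Mumford \cite{Mumford}. It was developed by Harris \cite{Harris}, and its infinitesimal form by Nagaraj \cite{Nagaraj}. The Pfaffian ideals that appear are those of the almost alternating matrices of Kustin and Ulrich \cite{KU}. The geometric point is that the moduli space always satisfies a weak transversality condition, one section at a time, and that this suffices to transfer the whole minimal resolution of the generic ideal.

Sections \ref{periods} and \ref{moduli} fix notation and state the results. Section \ref{linalg} states the linear algebra, which is proved in Appendix \ref{pf}. The main theorem is deduced in section \ref{translation}, and the other two theorems in section \ref{counts}.

\section{Periods and sign choices}\label{periods}

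We work over $\C$, with $g\ge2$ and $r\ge1$. The bosonic data of a super Riemann surface with Ramond punctures are a smooth connected curve $C$ of genus $g$, a divisor $D$ of $2r$ distinct labeled points, and a line bundle $L$ with an isomorphism $L^{\otimes2}\cong K_C(D)$. Put
\[
N:=L(-D)\cong K_C\otimes L^{-1}.
\]
Then $\deg N=g-1-r$ and $h^0(L)=r+h^0(N)$. The odd closed holomorphic $1$-forms are the sections of $L$, and their odd periods are their values on $D$ \cite[section 2]{DO}.

Fix any pairing $x_{i+},x_{i-}$, $1\le i\le r$, of the punctures. The plane $V_i:=L|_{x_{i+}}\oplus L|_{x_{i-}}$ carries the nondegenerate symmetric form
\[
(s,t)=\Res_{x_{i+}}st+\Res_{x_{i-}}st .
\]
It has two isotropic lines, given in terms of orientations of the punctures by $s(x_{i-})=\pm\sqrt{-1}\,s(x_{i+})$. A \emph{sign choice} $\sigma$ selects one of them, $\ell_i^\sigma$, for each $i$.

A \emph{partial sign choice} $\tau$ selects a line only for $i$ in a subset $I$. Its \emph{corank} is $\rho:=r-\#I$. Gluing the pairs in $I$ gives an irreducible nodal curve $C_\tau$. The sections of $L$ with values in the selected lines form a line bundle $L_\tau$ on $C_\tau$. If $D_\tau$ consists of the $2\rho$ unglued punctures, then
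\[
L_\tau^{\otimes2}\cong\omega_{C_\tau}(D_\tau),\qquad
N_\tau:=L_\tau(-D_\tau)\cong\omega_{C_\tau}\otimes L_\tau^{-1},\qquad \chi(L_\tau)=\rho .
\]
The empty choice gives back $L$ and $N$. A full choice $\sigma$ gives a theta characteristic $L_\sigma$, and $H^0(L_\sigma)$ is the kernel of the odd A-period map. Thus the period matrix for $\sigma$ is \emph{defined}, in the sense that the A-period block is invertible, exactly when $H^0(L_\sigma)=0$ \cite[sections 2, 3]{DO}.

We call $\sigma$ even or odd according to the parity of $h^0(L_\sigma)$. This parity is locally constant in families and is reversed by changing one sign; both facts will be visible in section \ref{translation}. So there are $2^{r-1}$ even sign choices, and for the odd ones the period matrix is nowhere defined. In particular the assertion in \cite{DO} that the blowup locus is a divisor should be read as applying to even $\sigma$. This does not affect their main theorem.

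\section{Moduli spaces and the main theorems}\label{moduli}

The stack $M$ of triples $(C,D,L)$ is \'etale over $M_{g,2r}$, so it is smooth of dimension $3g-3+2r$. Sign choices are permuted by monodromy. We therefore state local results on a \emph{chart}, meaning a connected scheme $S$, \'etale over $M$, on which the punctures are oriented. Consider the closed loci
\[
B:=\{h^0(N)>0\},\qquad B_\tau:=\{h^0(N_\tau)>0\},\qquad Y_\sigma:=\{h^0(L_\sigma)>0\},
\]
\emph{all with their reduced structure}. The bad locus is $B=B_\emptyset$. Our main result is the following; the reader may first take $\tau=\emptyset$ and $\rho=r$.

\begin{theorem}\label{Main}
Let $\tau$ be a partial sign choice of corank $\rho\ge1$ on a chart $S$.
\begin{enumerate}
\item For even $\sigma$, the locus $Y_\sigma$ is a normal divisor, possibly empty. The ideal sheaves satisfy
\[
\mathcal I_{B_\tau}=\sum_{\sigma\supset\tau,\ \sigma\ \mathrm{even}}\mathcal I_{Y_\sigma}.
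\]
\item If nonempty, $B_\tau$ is normal and Cohen--Macaulay of pure codimension $\rho$, and has rational singularities.
\item Let $x\in B_\tau$ and $k:=h^0(N_\tau)$ at $x$. The minimal number of generators of $\mathcal I_{B_\tau}$ at $x$ and the multiplicity of $B_\tau$ at $x$ are, respectively,
\begin{equation}\label{formulas}
\mu(k,\rho)=\sum_{\substack{0\le b\le k\\ b\equiv k\ (2)}}\binom{\rho}{b},
\qquad
e(k,\rho)=\sum_{0\le 2j\le k-1}\binom{\rho+k-2-2j}{\rho-1}.
\end{equation}
If $\rho\ge2$, the Cohen--Macaulay type at $x$ is $\binom{k+\rho-3}{k-1}$.
\end{enumerate}
\end{theorem}

Since the pairing was arbitrary, passing to supports in (1) with $\tau=\emptyset$ recovers \cite[Theorem 2]{DO}. The scheme structure also tells us how to resolve the odd period map. Off $B$, the image of $H^0(L)$ in $\bigoplus V_i\cong\C^{2r}$ is a Lagrangian subspace, by the residue theorem.

\begin{corollary}\label{blowup}
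The closure of the graph of the odd period map $S\setminus B\to OG(r,2r)$ is the blowup of $S$ along the reduced bad locus.
\end{corollary}

For $r\ge g$ we have $\deg N<0$, so $B$ is empty. In the remaining range we prove:

\begin{theorem}\label{global}
Let $1\le r<g$.
\begin{enumerate}
\item $B$ is irreducible.
\item The values of $k=h^0(N)$ on $B$ are exactly the integers $1\le k\le (g+1-r)/2$.
\item The singular locus of $B$ is $\{k\ge2\}$ if $r\ge2$, and $\{k\ge3\}$ if $r=1$. For $r\ge3$, $B$ is Gorenstein only at its smooth points.
\item There is a point at which $\mathcal I_B$ cannot be generated by fewer than $2^{r-1}$ functions if and only if $g\ge3r-3$.
\end{enumerate}
\end{theorem}

Finally, let $\gamma(g,r)$ be the minimum, over the points of $M\setminus B$, of the number of sign choices whose period matrix is defined. The theorem of \cite{DO} is the inequality $\gamma(g,r)\ge1$.

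\begin{theorem}\label{count}
Let $m:=\max(0,\lfloor (r-g)/2\rfloor)$. Then
\[
\binom{r-1}{m}\ \le\ \frac{2^{r-1}\binom{r-1}{m}}{\sum_{j\ge m}\binom{r-1}{j}}\ \le\ \gamma(g,r)\ \le\ \binom rm .
\]
The two outer bounds differ by a factor less than $2$. We have $\gamma(g,r)=1$ if and only if $r\le g+1$, and $\gamma(g,r)=r$ for $r=g+2$ and $r=g+3$. For fixed $g$ and $r\to\infty$,
\[
\gamma(g,r)\sim 2^r\sqrt{2/(\pi r)}.
\]
\end{theorem}

We do not know whether $\gamma(g,r)=\binom rm$ for $r\ge g+4$.

\section{Linear algebra}\label{linalg}

Let $W=W_0\perp V_1\perp\dots\perp V_\rho$ be a nondegenerate quadratic space of even dimension, with each $V_i$ a plane. Let $F\subset W_0$ and $\Lambda\subset W$ be Lagrangian. For a choice $\sigma$ of isotropic lines $\ell_i^\sigma\subset V_i$, put
\[
F_\sigma:=F\oplus\bigoplus_i\ell_i^\sigma,\qquad U_\sigma:=\Lambda\cap F_\sigma,\qquad n(\sigma):=\dim U_\sigma .
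\]
Let $\supp U_\sigma$ be the set of $i\ge1$ for which the projection $U_\sigma\to V_i$ is nonzero. The following exchange property is standard in the theory of even delta-matroids.

\begin{lemma}\label{flip}
Changing the $i$-th sign of $\sigma$ lowers $n(\sigma)$ by one if $i\in\supp U_\sigma$, and raises it by one otherwise. In particular $U_\sigma=\Lambda\cap F$ for some $\sigma$.
\end{lemma}

\begin{theorem}\label{LAcount}
Let $W_0=0$ and $\rho=r>m\ge0$. Suppose that every nonzero vector of $\Lambda$ has a nonzero component in at least $m+1$ of the planes $V_i$. Then the number of $\sigma$ with $U_\sigma=0$ is at least $2^{r-1}\binom{r-1}{m}\big/\sum_{j\ge m}\binom{r-1}{j}$.
\end{theorem}

The other result we need concerns families of matrices. Let $x$ be a point of a smooth variety $S$, and let $k,\rho\ge1$. Let $A$ be a skew $k\times k$ matrix and $Q$ a $\rho\times k$ matrix, with entries regular functions vanishing at $x$. For $J\subset\{1,\dots,\rho\}$ let $Q_J$ consist of the rows of $Q$ in $J$, and put
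\[
\Phi:=\begin{pmatrix}A\\ Q\end{pmatrix},\qquad
P_J:=\Pf\begin{pmatrix}A&-Q_J^t\\ Q_J&0\end{pmatrix}.
\]
Pfaffians of odd size are $0$, so $P_J=0$ unless $\#J\equiv k \pmod 2$. Also $P_J=0$ if $\#J>k$. Let $Z\subset S$ be the reduced locus where $\Phi$ has a nonzero kernel.

\begin{theorem}\label{LinAlg}
Assume the following condition.
\begin{itemize}
\item[(*)] For every nonzero $s\in\C^k$, the map $T_xS\to\C^{k+\rho}$, $\xi\mapsto d\Phi_x(\xi)s$, has rank at least $k+\rho-1$.
\end{itemize}
Then near $x$, $Z$ is normal and Cohen--Macaulay of codimension $\rho$, with rational singularities. The $\mu(k,\rho)$ Pfaffians $P_J$ with $\#J\le k$ and $\#J\equiv k\pmod 2$ minimally generate its ideal at $x$. Its multiplicity at $x$ is $e(k,\rho)$, and for $\rho\ge2$ its type is $\binom{k+\rho-3}{k-1}$.
\end{theorem}

Condition (*) is much weaker than independence of the differentials of the entries of $\Phi$. This matters, because in our application the number $k\rho+\binom k2$ of entries can exceed $\dim M$.

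\section{From the bad locus to linear algebra}\label{translation}

In this section we prove Theorem \ref{Main}. Fix $\tau$, of corank $\rho\ge1$, and a point $x\in S$. Number the unglued pairs $1,\dots,\rho$. We replace $S$ by \'etale neighborhoods of $x$ as needed, and write $\pi$ for the projection to $S$ of the family of curves $C_\tau$.

Choose a relative effective divisor $E$ of degree $d>\deg N_\tau$, made of disjoint sections that avoid the nodes and punctures. On each fiber $H^0(N_\tau(-E))=0$, and dually $H^1(L_\tau(E))=0$. Following Mumford, consider the vector bundles
\[
W:=\pi_*\big(L_\tau(E)/N_\tau(-E)\big),\qquad \Lambda:=\pi_*L_\tau(E),\qquad F:=\pi_*\big(N_\tau/N_\tau(-E)\big),
\]
of ranks $2d+2\rho$, $d+\rho$ and $d$. The sum of the residues of $st$ over $E+D_\tau$ is a nondegenerate symmetric form on $W$. We have $W=W_0\perp V_1\perp\dots\perp V_\rho$, where $W_0$ is the part supported on $E$, and $F$ is Lagrangian in $W_0$. The bundle $\Lambda$ injects into $W$ on each fiber, and it is Lagrangian by the residue theorem.

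For $\sigma\supset\tau$, the two-term complexes
\begin{equation}\label{complexes}
\Lambda\to W/F,\qquad \Lambda\to W/F_\sigma
\end{equation}
compute the cohomology of $N_\tau$ and of $L_\sigma$, compatibly with base change. Indeed, these are the subsheaves of $L_\tau(E)$ with quotients $W/F$ and $W/F_\sigma$. On fibers, $\Lambda\cap F=H^0(N_\tau)$ and $\Lambda\cap F_\sigma=H^0(L_\sigma)$.

Let $k:=h^0(N_\tau)$ at $x$. By Lemma \ref{flip} there is $\sigma_0\supset\tau$ with $\Lambda\cap F_{\sigma_0}=\Lambda\cap F$ at $x$. We index the $\sigma\supset\tau$ by the set $J=J(\sigma)$ of signs in which they differ from $\sigma_0$.

\begin{lemma}\label{model}
Near $x$ there is a skew matrix of regular functions
\[
\Psi=\begin{pmatrix}A&-Q^t\\ Q&T\end{pmatrix},
\]
with diagonal blocks of sizes $k$ and $\rho$ and with $A(x)=0$, $Q(x)=0$, such that the following holds. Up to changes of frame and identity summands, the first map in \eqref{complexes} is $\Phi=\left(\begin{smallmatrix}A\\Q\end{smallmatrix}\right)$. The second is the principal submatrix $\Psi_J$ on the first $k$ indices together with $J$.
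\end{lemma}

\begin{proof}
Choose a frame $f_1,\dots,f_d$ of $F$ whose first $k$ members span $\Lambda\cap F$ at $x$. Let $f_1^*,\dots,f_d^*$ be the dual frame of a Lagrangian complement in $W_0$. Let $u_i$ generate $\ell_i^{\sigma_0}$, and let $u_i^*$ generate the other isotropic line, with $(u_i,u_i^*)=1$. The subbundles
\begin{align*}
\Gamma'&=\langle f_1,\dots,f_k;\ u_1^*,\dots,u_\rho^*;\ f^*_{k+1},\dots,f^*_d\rangle,\\
\Gamma&=\langle f^*_1,\dots,f^*_k;\ u_1,\dots,u_\rho;\ f_{k+1},\dots,f_d\rangle
\end{align*}
are complementary Lagrangians, displayed with dual frames.

At $x$, a vector of $\Lambda\cap\Gamma$ is orthogonal to $f_1,\dots,f_k\in\Lambda$, so it has no component along $f_1^*,\dots,f_k^*$. It therefore lies in $\Lambda\cap F_{\sigma_0}=\langle f_1,\dots,f_k\rangle$, and so it is zero. Hence near $x$, $\Lambda$ is the graph of a skew matrix $\Gamma'\to\Gamma$, whose first $k$ columns vanish at $x$. Let $\Psi$ be its upper left block of size $k+\rho$.

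In these frames both maps \eqref{complexes} are block triangular. For the first, the coordinates $u_i^*$ and $f^*_{k+1},\dots,f_d^*$ give an identity block, and the remaining diagonal block is $\Phi$. For the second, the coordinates $u_i^*$ with $i\notin J$ and $f^*_{k+1},\dots,f_d^*$ give an identity block, and the remaining diagonal block is $\Psi_J$.
\end{proof}

Since $\Psi_J$ is skew, $h^0(L_\sigma)\equiv k+\#J\pmod2$ near $x$. This proves the parity statements of section \ref{periods}. For even $\sigma$ set $\theta_\sigma:=\Pf\Psi_J$, a function with zero set $Y_\sigma$. Its square generates the Fitting ideal of the first direct image of $L_\sigma$. As the local rings of $S$ are factorial, $\theta_\sigma$ is independent, up to a unit, of $\tau$ and of all other choices.

If $k=0$ then $\theta_{\sigma_0}=1$. If $k\ge1$, collecting the terms of the Pfaffian according to the entries of $T$ that they use gives
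\[
\Pf\Psi_J=P_J+\sum_{J'\subsetneq J}\pm\Pf(T_{J\setminus J'})\,P_{J'} .
\]
This system is unitriangular, so
\begin{equation}\label{sameideal}
(\theta_\sigma\mid \sigma\supset\tau\text{ even})=(P_J\mid J\subset\{1,\dots,\rho\}).
\end{equation}

\begin{lemma}\label{schiffer}
If $k\ge1$, the matrix $\Phi$ satisfies condition \textup{(*)}.
\end{lemma}

\begin{proof}
At $x$ the source of $\Phi$ is $H^0(N_\tau)$ and its target is $H^1(N_\tau)=H^0(L_\tau)^*$. Since $\Phi$ computes cohomology after every base change, $d\Phi_x(\xi)s$ is, up to sign, the obstruction to extending $s$ over the first order deformation $\xi$. Let $s\neq0$, and suppose that $t\in H^0(L_\tau)$ annihilates all these obstructions. It is enough to show that $t$ is a multiple of $s$.

Take a point $p\in C\setminus D$ and a coordinate $z$ centered at $p$. Write $s=a(z)\sqrt{dz}$ and $t=b(z)\sqrt{dz}$. Consider the Schiffer variation at $p$, which reglues a disc around $p$ by $1+\epsilon z^{-1}\partial_z$. We reglue $L$ by the Lie derivative on half-forms,
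\[
a\sqrt{dz}\ \longmapsto\ \Big(a+\epsilon\Big(\frac{a'}{z}-\frac{a}{2z^2}\Big)\Big)\sqrt{dz}.
\]
This preserves the isomorphism $L^{\otimes2}\cong K_C(D)$ and changes nothing near $D$. So it defines a vector $\xi_p\in T_xS$. The coefficient of $\epsilon$ is a \v Cech cocycle for the obstruction to extending $s$. Its Serre pairing with $t$ is
\[
\Res_{z=0}\Big(\frac{a'b}{z}-\frac{ab}{2z^2}\Big)dz=\tfrac12\,(a'b-ab')(0).
\]
This vanishes for every $p$, so the meromorphic function $t/s$ on the connected curve $C$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemmas \ref{model} and \ref{schiffer}, Theorem \ref{LinAlg} applies at every point of $B_\tau$, with $Z=B_\tau$. This gives (2) and (3). By \eqref{sameideal}, it also shows that the $\theta_\sigma$ with $\sigma\supset\tau$ even generate $\mathcal I_{B_\tau}$. Off $B_\tau$ this is true as well, since $\theta_{\sigma_0}=1$.

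It remains to see that $\theta_\sigma$ generates $\mathcal I_{Y_\sigma}$. Given an even $\sigma$, forget one sign to get $\tau'$ of corank $1$. Then $\sigma$ is the only even extension of $\tau'$. By what we just proved, $(\theta_\sigma)=\mathcal I_{B_{\tau'}}$. So $Y_\sigma=B_{\tau'}$ is a normal divisor with reduced equation $\theta_\sigma$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{blowup}]
The statement is local on $S$. For $r=1$ the map is constant and $B$ is a Cartier divisor, so both spaces are $S$. Let $r\ge2$. Off $B$ the construction above works with $E=0$, because $H^0(N)=0$ there. Then $k=0$, and $\Psi=T$ is the usual affine coordinate of the point $\Lambda\in OG(r,2r)$. The coordinates of the spinor embedding are the $\Pf T_J$, whose divisors are the $Y_\sigma$. Near a point of $B$ the period map is therefore $[c_\sigma\theta_\sigma]_{\sigma\text{ even}}$, with units $c_\sigma$ on the complement of $B$. These extend to units across $B$, which has codimension $r\ge2$. So the closure of the graph is the blowup of the ideal generated by the $\theta_\sigma$, which is $\mathcal I_B$.
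\end{proof}

\section{Irreducibility and counts}\label{counts}

One family of hyperelliptic examples gives all our sharpness statements. It is the twisted form of the classical description of hyperelliptic theta characteristics.

Let $C$ be the curve $y^2=f_1(t)f_2(t)$, where $f_1f_2$ is squarefree of degree $2g+2$ and
\[
\deg f_1=g-1+r-2q
\]
for an integer $q$. Such a curve exists whenever this degree lies in $[0,2g+2]$. Let $x_{i\pm}$ be the points over distinct values $t=a_i$, $1\le i\le r$, that are not roots of $f_1f_2$. Let $H$ be the fiber over $\infty$, and $R_1$ the sum of the Weierstrass points where $f_1=0$. The form
\[
\eta=\frac{f_1\,dt}{y\prod_i(t-a_i)}
\]
has divisor $2R_1+2qH-D$. So it makes $L=\OO_C(R_1+qH)$ a square root of $K_C(D)$. The sections of $L$ are the functions
\[
p_1(t)+p_2(t)\,y/f_1(t),\qquad \deg p_1\le q,\quad \deg p_2\le r-2-q .
\]
Both $\eta$ and $(y/f_1)^2\eta$ are odd under the hyperelliptic involution, so each has opposite residues at $x_{i+}$ and $x_{i-}$. The two isotropic lines of $V_i$ are therefore spanned by the values of $1$ and of $y/f_1$. A section has its value in the first line when $p_2(a_i)=0$, and in the second when $p_1(a_i)=0$. If $\sigma$ selects the second line for exactly $j$ indices, we get
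\begin{align}
h^0(N)&=\max(0,q+1-r)+\max(0,-1-q),\label{hypN}\\
h^0(L_\sigma)&=|q+1-j| .\label{hypL}
\end{align}

\begin{proof}[Proof of Theorem \ref{global}]
(1) A nonzero section $s$ of $N$ has a square $s^2$ which is a holomorphic $1$-form with divisor $D+2\operatorname{div}(s)$. Conversely, a form whose zeros of odd order are exactly $2r$ labeled points determines a point of $B$. So $B$ is the union of the images of finitely many strata of abelian differentials with labeled odd zeros.

A stratum with $n$ distinct zeros has dimension $2g-2+n$ modulo scaling \cite{KZ}. Here $n\le 2r+(g-1-r)$, with equality only for the stratum $\mathcal H=\mathcal H(1^{2r},2^{g-1-r})$. All the other images thus have dimension less than $3g-3+r$. By Theorem \ref{Main}, $B$ has pure dimension $3g-3+r$. So it suffices to show that the cover of $\mathcal H$ given by labeling the simple zeros is connected; being smooth, it is then irreducible.

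By \cite[Theorems 1 and 2]{KZ}, a stratum with a simple zero is connected. It remains to connect all the labelings of one differential, which we do by breaking up a zero as in \cite{KZ}. Take a genus $g$ form with a single zero, equal to $d(w^{2g-1})$ near that zero. For distinct points $z_i,w_j$ in a small disc, let
\[
h(z)=(2g-1)\int_0^z\ \prod_{i=1}^{2r}(\zeta-z_i)\prod_{j=1}^{g-1-r}(\zeta-w_j)^2\,d\zeta .
\]
On a fixed annulus $h$ is close to $z^{2g-1}$, so $w=h(z)^{1/(2g-1)}$ is a change of coordinate there. Use it to replace the $w$-disc by a $z$-disc carrying the form $dh$. This gives a holomorphic family in $\mathcal H$, with labeled simple zeros $z_i$, over the configuration space of the points $z_i,w_j$. That space is connected, and permuting the $z_i$ changes only the labeling.

(2) If $k\ge1$ then $N$ is effective and special, so Clifford's theorem gives $2(k-1)\le g-1-r$. Conversely, for such $k$ take $q=r+k-1$ in the example. Then $\deg f_1=g+1-r-2k\ge0$, and $h^0(N)=k$ by \eqref{hypN}.

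(3) A point of the Cohen--Macaulay variety $B$ is smooth exactly when its multiplicity is $1$. We have $e(1,r)=1$ and $e(k,1)=\lceil k/2\rceil$. For $k,r\ge2$ we have $e(k,r)\ge\binom{r+k-2}{r-1}\ge2$. For $r\ge3$ the type $\binom{k+r-3}{k-1}$ is $1$ only when $k=1$.

(4) By \eqref{formulas}, $\mu(k,r)=2^{r-1}$ exactly when $k\ge r-1$. By (2), such a point exists exactly when $g\ge3r-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
At a point outside $B$, evaluation embeds $H^0(L)$ as a Lagrangian $\Lambda\subset\bigoplus V_i$, and $U_\sigma=H^0(L_\sigma)$. Suppose that a nonzero section has nonzero components in exactly $j$ planes. Then $j\ge1$. The section vanishes at $2(r-j)$ points, so $2(r-j)\le g-1+r$. Together these give $j\ge m+1$, and Theorem \ref{LAcount} gives the lower bounds.

For the upper bound take $q=m-1$ in the example. The degree $g+1+r-2m$ lies in $[0,2g+2]$. By \eqref{hypN} the point is not in $B$. By \eqref{hypL} the period matrix is defined for exactly the $\binom rm$ sign choices with $j=m$.

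Since $m<r/2$, we have $\binom{r-1}m=(1-m/r)\binom rm>\frac12\binom rm$. If $r\le g+1$ then $m=0$ and $\gamma=1$. Otherwise $1\le m\le r-2$, so $\gamma\ge\binom{r-1}{m}>1$. For $r=g+2$ or $g+3$ we have $m=1$, and the middle bound is strictly greater than $r-1$, so $\gamma=r$.

Finally, fix $g$ and let $r\to\infty$. Then $m=r/2+O(1)$, so $\sum_{j\ge m}\binom{r-1}j\sim2^{r-2}$. The middle bound is asymptotic to $2\binom{r-1}m\sim\binom rm\sim2^r\sqrt{2/(\pi r)}$.
\end{proof}

\appendix
\section{Proofs of the linear algebra results}\label{pf}

\subsection{Changing signs}

\begin{proof}[Proof of Lemma \ref{flip}]
Let $\sigma'$ differ from $\sigma$ in the $i$-th sign. The Lagrangians $F_\sigma$ and $F_{\sigma'}$ meet in codimension one. So $|n(\sigma)-n(\sigma')|\le1$, and they belong to opposite families of Lagrangians. The latter means that $n(\sigma)$ and $n(\sigma')$ have opposite parity. Hence $n(\sigma')=n(\sigma)\pm1$.

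If $i\notin\supp U_\sigma$, then $U_\sigma\subset U_{\sigma'}$, so the dimension goes up. Otherwise take $v\in U_\sigma$ with $v_i\ne0$. For $w\in U_{\sigma'}$ we have $0=(v,w)=(v_i,w_i)$. The two isotropic lines of $V_i$ pair nontrivially, so $w_i=0$. Thus $U_{\sigma'}\subset U_\sigma$, and the dimension goes down.

If $\sigma$ minimizes $n$, its support must be empty, that is, $U_\sigma=\Lambda\cap F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LAcount}]
Let $a_n$ be the number of $\sigma$ with $n(\sigma)=n$. For $n(\sigma)=n\ge1$ we have the Singleton bound
\[
\#\supp U_\sigma\ge m+n .
\]
Indeed, the support has at least $n$ elements. Vanishing at $n-1$ of them imposes at most $n-1$ linear conditions on $U_\sigma$. A nonzero solution has at least $m+1$ other nonzero components. In particular $a_n=0$ for $n>r-m$.

Count the pairs of sign choices that differ in one sign and have dimensions $n$ and $n+1$. By Lemma \ref{flip},
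\[
(m+1)a_1\le r\,a_0,\qquad (m+n+1)a_{n+1}\le(r-m-n)a_n\quad(1\le n\le r-m).
\]
By induction, $a_n\le a_0\binom r{m+n}\big/\binom{r-1}m$ for $n\ge1$. Summing over $n$ and using Pascal's rule,
\[
2^r\binom{r-1}m\le a_0\bigg(\binom{r-1}m+\sum_{j>m}\binom rj\bigg)=2a_0\sum_{j\ge m}\binom{r-1}j .\qedhere
\]
\end{proof}

\subsection{The generic matrix}

Resolutions of the generic ideal go back to Kustin and Ulrich \cite{KU}. We derive the form we need by the geometric method, since we must also keep track of a desingularization.

Let $X$ be the vector space of all pairs $(A,Q)$, let $R=\C[X]$, and let $\PP=\PP^{k-1}$. Because $s^tAs=0$, the vector $\Phi s$ is a section over $X\times\PP$ of the bundle
\[
\EE:=\Omega^1_\PP(2)\oplus\OO_\PP(1)^{\rho}=\ker\big(\OO_\PP(1)^{k+\rho}\to\OO_\PP(2)\big),
\]
of rank $k+\rho-1$. The evaluation map $X\otimes\OO_\PP\to\EE$ is onto. So the zero scheme $\widetilde Z_X$ of this section is a vector bundle over $\PP$, and its structure sheaf is resolved by the Koszul complex $\bigwedge^\bullet\EE^\vee$.

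Let $\pr:X\times\PP\to X$ be the projection. By \cite[Theorems 5.1.2 and 5.4.1]{Weyman}, $R\pr_*\OO_{\widetilde Z_X}$ is represented by a minimal graded free complex $G_\bullet$, equivariant for $SL_k\times GL_\rho$, with
\[
G_i=\bigoplus_jH^{j-i}\big(\PP,\textstyle\bigwedge^j\EE^\vee\big)\otimes R(-j).
\]

\begin{lemma}\label{generic}
We have $G_0=R$, and $G_i=0$ unless $0\le i\le\rho$. The map $G_1\to G_0$ sends a basis to the $P_J$ with $\#J\le k$ and $\#J\equiv k\pmod2$. If $\rho\ge2$, then $G_\rho$ has rank $\binom{k+\rho-3}{k-1}$.
\end{lemma}

\begin{proof}
Since $\bigwedge^aT_\PP\cong\Omega_\PP^{k-1-a}(k)$, we have
\[
{\textstyle\bigwedge^j}\EE^\vee=\bigoplus_{a+b=j}\Omega_\PP^{k-1-a}(k-2a-b)\otimes{\textstyle\bigwedge^b}\C^\rho,\qquad 0\le a\le k-1,\quad 0\le b\le\rho .
\]
By Bott's formula, $H^q(\PP^n,\Omega^p(l))$ is nonzero in only three cases: $q=0$ and $l>p$; $q=p$ and $l=0$; $q=n$ and $l<p-n$. With $n=k-1$, these contribute as follows.
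\begin{itemize}
\item The first case forces $a=b=0$, and gives $G_0=R$.
\item In the second, $2a+b=k$ and $i=(a+b)-(k-1-a)=1$. The cohomology group is one-dimensional, so $SL_k$ acts trivially on it.
\item In the third, $a+b>k$ and $i=a+b-k+1$, so $2\le i\le\rho$. The value $i=\rho$ occurs only for $a=k-1$, $b=\rho$. It gives $H^{k-1}(\OO_\PP(2-k-\rho))$, of dimension $\binom{k+\rho-3}{k-1}$.
\end{itemize}
Thus $G_\bullet$ is the minimal resolution of $\pr_*\OO_{\widetilde Z_X}=R/I$, for an ideal $I$. For each $b\le k$ with $b\equiv k\pmod 2$, the ideal $I$ has $\binom\rho b$ minimal generators, and there are no others. These are $SL_k$-invariant, of degree $b$ in $Q$ and degree $a=(k-b)/2$ in $A$.

Since $2a+b=k$, such a generator transforms under $GL_k$ by the determinant. So it is alternating under permutations of the indices $1,\dots,k$, and it is a combination of monomials
\[
A_{i_1i_2}\cdots A_{i_{2a-1}i_{2a}}\,Q_{j_1i_{2a+1}}\cdots Q_{j_bi_k},\qquad\{i_1,\dots,i_k\}=\{1,\dots,k\}.
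\]
The antisymmetrization of this monomial is zero if two of the $j$'s agree. Otherwise it is a multiple of $P_J$, with $J=\{j_1,\dots,j_b\}$. So the $\binom\rho b$ independent generators lie in the span of the $\binom\rho b$ Pfaffians with $\#J=b$. The two spans therefore coincide.
\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem \ref{LinAlg}]
The matrix $\Phi$ defines a map $\varphi:S\to X$ with $\varphi(x)=0$. Let $\widetilde Z\subset S\times\PP$ be the zero scheme of the section $\Phi s$ of $\EE$. Its image in $S$ is $Z$, and its scheme-theoretic fiber over $x$ is $\PP$.

Condition (*) says that at each point of $\{x\}\times\PP$, the derivative of the section along $S$ maps onto the fiber of $\EE$. Since $\PP$ is proper, after shrinking $S$ the section is transverse to zero everywhere. Hence $\widetilde Z$ is smooth of pure dimension $\dim S-\rho$, and the Koszul complex resolves $\OO_{\widetilde Z}$.

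The derived direct image of a bounded complex of vector bundles on $X\times\PP$ commutes with base change. Therefore
\[
R\pr_*\OO_{\widetilde Z}\simeq\varphi^*G_\bullet .
\]
The left side has cohomology in degrees $\ge0$, and the right side in degrees $\le0$. So $R^i\pr_*\OO_{\widetilde Z}=0$ for $i>0$, and $\varphi^*G_\bullet$ is a free resolution of
\[
\pr_*\OO_{\widetilde Z}=\OO_S/(P_J).
\]
As $\widetilde Z$ is smooth, this sheaf of rings is reduced and normal. So it is $\OO_Z$, and $Z$ is normal.

The resolution has length at most $\rho$, so each component of $Z$ has codimension at most $\rho$. On the other hand $\dim Z\le\dim\widetilde Z=\dim S-\rho$. Thus $Z$ is Cohen--Macaulay of pure codimension $\rho$. The map $\widetilde Z\to Z$ is then generically finite with $\pr_*\OO_{\widetilde Z}=\OO_Z$, hence birational. The vanishing of the higher direct images says that $Z$ has rational singularities.

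Because $\varphi(x)=0$, the resolution $\varphi^*G_\bullet$ is minimal at $x$. Lemma \ref{generic} now gives the minimal generators and the type.

For the multiplicity, let $\mathcal N$ be the normal bundle of $\PP$ in $\widetilde Z$. By birational invariance of Segre classes \cite[Proposition 4.2 and section 4.3]{Fulton}, the multiplicity of $Z$ at $x$ is $\int_\PP c(\mathcal N)^{-1}$. The exact sequence
\[
0\to\mathcal N\to T_xS\otimes\OO_\PP\to\EE\to0
\]
gives $c(\mathcal N)^{-1}=c(\EE)=(1+h)^{k+\rho}/(1+2h)$, where $h$ is the hyperplane class. Substituting $h=u/(1-u)$, the multiplicity is
\[
\Res_{h=0}\frac{(1+h)^{k+\rho}\,dh}{h^k(1+2h)}
=\Res_{u=0}\frac{du}{u^k(1-u)^\rho(1-u^2)}
=\sum_{0\le2j\le k-1}\binom{\rho+k-2-2j}{\rho-1}.\qedhere
\]
\end{proof}

\end{document}
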